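\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[An elementary proof of the six-map bound]{Signed area and an elementary proof of the six-map bound for collinear self-similar dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider $n\ge2$ contracting similarities of $\C$ with the same non-real
multiplier and with fixed points in arithmetic progression. Espigul\'e
recently proved that their attractor can be a dendrite exactly when
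$n\le6$. We give a short elementary proof of the whole theorem. A finite
signed-area sum shows that an overlap with a non-extreme first digit
creates a simple closed curve. For $n\ge7$, every connected attractor has
such an overlap: it is constructed by rounding when the contraction is
weak, and forced by four geometric-series estimates when it is strong.
A single sign comparison verifies the dendrites for all of
$n=2,\dots,6$, with no enumeration of states.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $n\ge2$ and complex numbers $\lambda,b,\delta$ with
$0<|\lambda|<1$ and $\delta\ne0$. Denote by $K$ the attractor of the maps
\begin{equation}\label{eq:ifs}
 z\longmapsto\lambda z+b+k\delta\qquad(0\le k<n).
\end{equation}
Recall that a continuum is a \emph{dendrite} if it is locally connected
and has no simple closed curve in it. Our subject is the following result
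of Espigul\'e~\cite[Theorem~1.1]{Esp}.

\begin{theorem}[Six-map bound]\label{thm:main}
Some attractor of \eqref{eq:ifs} is a dendrite not contained in a line if
and only if $2\le n\le6$. When $n\ge7$, a connected attractor not
contained in a line contains a simple closed curve, so it has nonempty
interior or disconnected complement.
\end{theorem}

Put $h=n-1$ and $c=1/\lambda$. After subtracting $b/(1-\lambda)$ and
dividing by $\delta$, we have
\begin{equation}\label{eq:K}
 K=\Bigl\{\sum_{j\ge0}t_jc^{-j}:t_j\in\{0,1,\dots,h\}\Bigr\},
 \qquad r:=|c|>1.
\end{equation}
This set is contained in $\R$ if $c$ is real, and otherwise it contains
the non-collinear points $0,1,1/c$. From now on, therefore, $K$ is given by
\eqref{eq:K} and $c\notin\R$. By a \emph{relation} for $c$ we mean a
sequence of integers $(a_j)_{j\ge0}$ with
\begin{equation}\label{eq:relation}
 \sum_{j\ge0}a_jc^{-j}=0,\qquad a_0\ge1,\qquad |a_j|\le h
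 \quad(j\ge0).
\end{equation}
We call $a_1$ its \emph{first digit}.

The proof has three steps. In Section~\ref{sec:topology}, a relation with
$a_0=1$ and $|a_1|<h$ is shown to produce a simple closed curve in $K$.
Section~\ref{sec:digit} finds such a relation whenever $K$ is connected
and $n\ge7$. Section~\ref{sec:examples} treats $2\le n\le6$. We quote
only two theorems: Hata's connectedness criterion, stated in
Section~\ref{sec:contacts}, and, for the last clause of
Theorem~\ref{thm:main}, the Jordan curve theorem.

\subsection*{Relation to other work}
The only earlier complete proof we know is that of~\cite{Esp}. We take
from it the three-step plan, the idea of a parallelogram of translated
arcs, and the five example parameters. Each step is carried out here by
simpler means.

In~\cite[Lemma~3.1]{Esp} the parallelogram is excluded using the
contractibility of dendrites and the theorems of Brouwer and Baire. We use
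the shoelace formula on a finite tree. The underlying fact, that the
signed area of a commutator is a determinant, is classical for lattice
paths; see, for instance,~\cite{Barmak}.

The second step in~\cite{Esp} rests on Bousch's neighboring-contact
criterion~\cite{Bousch}, which is proved by a planar crossing argument, on
an area estimate for a smaller alphabet, and, at least for $7\le n\le9$,
on the formulas of Jensen and Parseval. None of these is needed below. A
parity observation and a rounding recurrence replace the first two. The
recurrence resembles those of shift radix systems~\cite{SRS} and the
nearest-integer rule of Espigul\'e and Juher~\cite{EJ}, as stated
in~\cite[Proposition~2.1]{EspQ}. Jensen's formula is replaced by the
estimate \eqref{eq:imag}. Its cases $k=0,1$ are known
\cite[Proposition~6.1]{Esp} and settle $n\ge10$
\cite[Remark~4.2]{Esp}; the radial bound given by $k=0$ goes back to
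Beaucoup, Borwein, Boyd, and Pinner~\cite{BBBP}. Adding the case $k=2$ and
the triangle inequality settles all $n\ge7$ at once.

The examples are verified in~\cite[Section~7]{Esp} by tabulating five
state graphs. For $4\le n\le6$, uniqueness of the relation with $a_0=1$
also follows from the lattice arithmetic of~\cite[Theorem~B]{EspQ}. The
binary example appears in~\cite[Figure~3]{ERS}, and
Solomyak~\cite{Sol05} obtained binary dendrites by proving uniqueness of
relations. We handle all five parameters with one lemma. It adapts to a
non-real zero Solomyak's comparison with a $(*)$-function; see
\cite[Section~3]{Sol15} for the real version. The passage from one-point
contacts to a dendrite is standard~\cite{BK,Esp}.

\section{Connectivity and relations}\label{sec:contacts}

The set $K$ is the union of its \emph{pieces} $P_i=i+c^{-1}K$,
$0\le i\le h$. Hata's theorem~\cite{Hata} (see
also~\cite[Section~1.6]{Kigami}) reads as follows in our setting.
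\begin{quote}
\emph{The attractor $K$ is connected if and only if the graph on
$\{0,\dots,h\}$ that joins $i$ to $k$ when $P_i\cap P_k\ne\varnothing$ is
connected. In that case $K$ is locally connected and arcwise connected.}
\end{quote}
The differences of two digits in \eqref{eq:K} are exactly the integers in
$[-h,h]$. Subtracting two expansions of a common point thus gives, for
$0\le i<k\le h$,
\begin{equation}\label{eq:contact}
 P_i\cap P_k\ne\varnothing
 \quad\Longleftrightarrow\quad
 \text{some relation has }a_0=k-i.
\end{equation}

\begin{lemma}[Parity]\label{lem:parity}
If some relation has $a_0=1$, then $K$ is connected. If $K$ is connected,
then some relation has $a_0$ odd.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:contact} and Hata's theorem.
For the second, the union of the even-numbered pieces and the union of the
odd-numbered pieces are nonempty compact sets covering $K$. They must
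meet, and \eqref{eq:contact} applies.
\end{proof}

\section{The signed-area obstruction}\label{sec:topology}

\begin{lemma}[Four translates]\label{lem:four}
Let $M\subset\C$ be arcwise connected, and let $u,v\in M-M$ be linearly
independent over $\R$. Then $X=M+\{0,u,v,u+v\}$ contains a simple closed
curve.
\end{lemma}

\begin{proof}
Fix $x\in M$. As $M$ meets both $M+u$ and $M+v$, there are arcs
$\alpha\subset M\cup(M+u)$ from $x$ to $x+u$ and
$\beta\subset M\cup(M+v)$ from $x$ to $x+v$. Following $\alpha$ and
$\beta+u$ forwards, then $\alpha+v$ and $\beta$ backwards, gives a closed
path in $X$.

Assume that $X$ has no simple closed curve. Then the union $T$ of the four
arcs is a finite topological tree: if they are added in the order above,
each meets the union of its predecessors in a connected set, since a gap
would close up a simple closed curve. Take as vertices of $T$ all of its
points that are congruent modulo the lattice $\Z u+\Z v$ to $x$ or to a
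branch point of $T$. There are finitely many, because $T$ is bounded.

Write $z\wedge w=\im(\bar zw)$ for the determinant of two plane vectors.
For an oriented arc $\gamma\subset T$ from one vertex to another, with
successive vertices $z_0,\dots,z_m$, put
\[
 A(\gamma)=\sum_{i=1}^m z_{i-1}\wedge z_i .
\]
A closed walk in a tree crosses every edge equally often in the two
directions, so
\[
 A(\alpha)+A(\beta+u)-A(\alpha+v)-A(\beta)=0.
\]
By the choice of vertices, those on $\beta+u$ are exactly the translates
of those on $\beta$. Since
$(z+u)\wedge(w+u)-z\wedge w=u\wedge(w-z)$, telescoping gives
$A(\beta+u)-A(\beta)=u\wedge v$. Likewise
$A(\alpha+v)-A(\alpha)=v\wedge u$. Hence $2\,u\wedge v=0$, contrary to
independence.
\end{proof}

\begin{proposition}[A curve from a non-extreme digit]\label{prop:curve}
If some relation has $a_0=1$ and $|a_1|<h$, then $K$ contains a simple
closed curve.
\end{proposition}

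\begin{proof}
The set $M=c^{-2}K$ is arcwise connected, by Lemma~\ref{lem:parity} and
Hata's theorem. The relation shows that
\[
 u=\frac1c=-\sum_{j\ge2}a_{j-1}c^{-j}
 \qquad\text{and}\qquad
 v=1+\frac{a_1}c=-\sum_{j\ge2}a_jc^{-j}
\]
belong to $M-M$. They are independent, as $c\notin\R$. Put
$t=\max\{0,-a_1\}$. Since $|a_1|<h$, the integers $t$, $t+1$, $t+a_1$,
$t+a_1+1$ all lie in $[0,h]$. So
$t/c+M+\{0,u,v,u+v\}\subseteq K$, and Lemma~\ref{lem:four} applies.
\end{proof}

\section{The first digit for seven or more maps}\label{sec:digit}

\begin{proposition}[Existence of a non-extreme digit]\label{prop:digit}
Let $h\ge6$. If some relation has $a_0$ odd, then some relation has
$a_0=1$ and $|a_1|<h$.
\end{proposition}

\begin{proof}
The substitution $(c,a_j)\mapsto(-c,(-1)^ja_j)$ preserves
\eqref{eq:relation}, so we may assume that $s:=2\re c\ge0$. Note that
$s<2r$.

\smallskip
\emph{The case $r^2\le h$.}
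Put $g_{-1}=0$ and $g_0=a_0=1$. For $j\ge1$, let $a_j$ be the integer for
which
\[
 g_j:=sg_{j-1}-r^2g_{j-2}+a_j\in[0,1).
\]
All the $g_j$ lie in $[0,1]$, so $-s\le a_j<r^2+1$; moreover
$a_1=-\lfloor s\rfloor$. As $s<2\sqrt h\le h$, we get $|a_j|\le h$ and
$|a_1|<h$. This sequence is a relation, because
\[
 \sum_{j\ge0}a_jz^j=(1-cz)(1-\bar cz)\sum_{j\ge0}g_jz^j\qquad(|z|<1).
\]

\smallskip
\emph{The case $r^2>h$.}
We show that the given relation, with $a_0$ odd, already has the required
form. Multiply \eqref{eq:relation} by $c^{k+1}$, where $k\ge0$, and take
imaginary parts. The inequality $|\sin j\theta|\le j|\sin\theta|$ gives
$|\im c^{-j}|\le jr^{-j-1}|\im c|$, whence
\begin{equation}\label{eq:imag}
 \left|\frac{\im(a_0c^{k+1}+\dots+a_kc)}{\im c}\right|
 \le h\sum_{j\ge1}\frac j{r^{j+1}}
 =\frac h{(r-1)^2}<\frac1{(1-1/\sqrt6)^2}<3.
\end{equation}
Here $\im c^2=s\im c$ and $\im c^3=(s^2-r^2)\im c$.

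For $k=0$, \eqref{eq:imag} yields $a_0=1$ and $(r-1)^2\le h$. Suppose that
$|a_1|=h$. For $k=1$ it yields $|s+a_1|<3$, so $a_1=-h$ and $s>3$. For
$k=2$, using $a_2\le h$, $h\ge6$ and $r>s/2$, it yields
\[
 3>hs-a_2-s^2+r^2>6(s-1)-\tfrac34s^2=3+\tfrac34(s-2)(6-s).
\]
Thus $s>6$, and so $r>3$. Finally, the relation reads
$h-c=\sum_{j\ge1}a_{j+1}c^{-j}$. The triangle inequality gives
$h-r\le h/(r-1)$, that is,
\[
 h(r-2)\le r(r-1).
\]
Inserting $h\ge6$ gives $(r-3)(r-4)\ge0$, so $r\ge4$. Inserting
$h\ge(r-1)^2$ gives $(r-2)^2\le2$, so $r<4$. This contradiction proves
that $|a_1|<h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge7$]
Let $K$ be connected. Lemma~\ref{lem:parity} and
Propositions~\ref{prop:digit} and~\ref{prop:curve} provide a simple closed
curve $\Gamma\subseteq K$, so $K$ is not a dendrite. If $K$ has empty
interior, then $\C\setminus K$ meets both components of
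$\C\setminus\Gamma$ and is therefore disconnected.
\end{proof}

\section{Dendrites with two to six maps}\label{sec:examples}

For $m\ge1$, consider the sequence
\[
 a^*=(1,\underbrace{-h,\dots,-h}_{m\text{ terms}},h,h,h,\dots).
\]
Since $(1-z)\sum_ja_j^*z^j=1-nz+2hz^{m+1}$, it is a relation precisely
when
\begin{equation}\label{eq:parameter}
 c^{m+1}-nc^m+2h=0.
\end{equation}

\begin{lemma}[Sign comparison]\label{lem:sign}
Let $c=re^{i\theta}$, $r>1$, satisfy \eqref{eq:parameter}. Suppose that,
for some integer $N\ge m+2$,
\begin{equation}\label{eq:test}
 0<\theta\le\pi/N\qquad\text{and}\qquad r^{N-2}(r-1)\im c>2h.
\end{equation}
Then $a^*$ is the only relation, and $K$ is a dendrite.
\end{lemma}

\begin{proof}
Suppose that $a\ne a^*$ is a relation, and put $e_j=a_j-a_j^*$. These
integers satisfy $|e_j|\le2h$, with $e_j\ge0$ for $j\le m$ and $e_j\le0$
for $j>m$. Let $k$ be the first index with $e_k\ne0$. Put $\ell=m+1$ if
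$k\le m$, and $\ell=k-1$ if $k>m$. Then
\[
 0=\im\sum_{j\ge k}e_jc^{\ell-j}
  =\sum_{j\ge k}e_jr^{\ell-j}\sin\bigl((\ell-j)\theta\bigr).
\]
For $k\le j\le\ell+N$ we have $e_j(\ell-j)\ge0$ and
$|\ell-j|\theta\le\pi$, so the $j$th term is nonnegative. The $k$th term
is at least $r^{-1}\sin\theta$, because $\ell-k$ is $-1$ or lies between
$1$ and $N-1$. Bounding the terms with $j>\ell+N$ in absolute value, we
obtain
\[
 \frac{\im c}{r^2}=\frac{\sin\theta}r
 \le2h\sum_{j>N}r^{-j}=\frac{2h}{r^N(r-1)},
\]
against \eqref{eq:test}. So $a^*$ is the only relation.

By Lemma~\ref{lem:parity} and Hata's theorem, $K$ is a locally connected
continuum. By \eqref{eq:contact}, only consecutive pieces meet. They meet
in one point, since each $a_j^*=\pm h$, $j\ge1$, is a difference of two
digits in just one way. Hence $P_0\cup\dots\cup P_{i-1}$ and
$P_i\cup\dots\cup P_h$ are compact sets with a single common point, for
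$1\le i\le h$. A simple closed curve in $K$ has no cut point, so for every
$i$ it lies in one of these two sets. It therefore lies in a single piece
$P_i$, and its image under $z\mapsto c(z-i)$ is a simple closed curve in
$K$ with $r$ times the diameter. This can be repeated indefinitely, which
is impossible in a bounded set. Thus $K$ is a dendrite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $2\le n\le6$]
It suffices to satisfy the hypotheses of Lemma~\ref{lem:sign}.

For $3\le n\le6$, take $m=1$, $N=4$, and the root
\[
 c=\frac n2+i\sqrt{2-\frac{(n-4)^2}4}
\]
of $c^2-nc+2h=0$. Here $1\le\im c\le\sqrt2<\re c$, so $0<\theta<\pi/4$.
Since $r^2=2h$, the second condition in \eqref{eq:test} is
$(r-1)\im c>1$. Both factors are at least $1$; the first equals $1$ only
for $n=3$, and the second only for $n=6$.

For $n=2$, take $m=2$ and $N=7$. A change of sign shows that $z^3-2z^2+2$
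has a root $-\rho$ with $5/6<\rho<0.84$. The other two roots have sum
$2+\rho$ and product $2/\rho$, and
\[
 2<(1+\rho/2)^2<2.02,\qquad 2.38<2/\rho<2.4.
\]
So these roots are non-real. The one in the first quadrant, $c$, satisfies
$(\re c)^2>2$, $r>1.5$, and $0.36<(\im c)^2<0.4$. Consequently
\[
 \theta^2<\tan^2\theta<\tfrac15<(\pi/7)^2,\qquad
 r^5(r-1)\im c>1.5^5\cdot0.5\cdot0.6>2,
\]
which gives \eqref{eq:test}.
\end{proof}

\section{Further questions}

The argument above does not recover the other results of~\cite{Esp}, such
as the exact minimum number of pieces taking part in a contact. It is
natural to ask whether \eqref{eq:imag} can replace Jensen's formula there
too. Espigul\'e also asks whether the bound persists for unevenly spaced
collinear digits. Lemma~\ref{lem:four} makes no reference to digits, but
we used even spacing both to find a suitable relation and to fit the four
translates inside $K$.

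\end{document}
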